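\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\bord}{bord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\w}{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathcal B}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title[The sharp form of Tukia's isomorphism theorem]{The sharp form of Tukia's isomorphism theorem in CAT($-1$) spaces, and rigidity without quasisymmetry}
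\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a type-preserving isomorphism between geometrically finite groups acting on CAT($-1$) spaces to induce a quasisymmetry between their limit sets. Das, Simmons, and Urba\'nski ('16) had found a sufficient one. For rank one symmetric spaces of noncompact type (ROSSONCTs) the condition becomes algebraic. It holds for all nonreal lattices, but it can fail for real hyperbolic lattices in every dimension $d\geq3$. Nevertheless, we prove that Xie's ('08) rigidity theorem holds with no restriction on the base fields, which answers a question of the same authors. In fact, every isometric action of a lattice in a ROSSONCT $X\neq\HH^2_\R$ on a CAT($-1$) space has Poincar\'e exponent at least $\dim_H(\partial X)$, with equality exactly when $X$ embeds equivariantly and isometrically. The action need not be geometrically finite or type-preserving. We also prove the corresponding statement for $\HH^2_\R$.
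\end{abstract}

\maketitle

\section{Introduction}

Tukia \cite[Theorem 3.3]{Tukia} proved that a type-preserving isomorphism $\Phi:G\to\w G$ between geometrically finite groups of real hyperbolic isometries is induced by a quasisymmetry of their limit sets. Das, Simmons, and Urba\'nski \cite{DSU2} showed that this can fail in CAT($-1$) spaces, but that it remains true if $\Phi$ rescales the displacement function of each cusp by a constant. They deduced a version of a rigidity theorem of Xie \cite{Xie} for rank one symmetric spaces of noncompact type (ROSSONCTs), under a restriction on the base fields, and asked whether the restriction is needed. In this paper we determine exactly when Tukia's conclusion holds. We then show that the rigidity theorem is true even where that conclusion fails, and indeed for arbitrary actions on CAT($-1$) spaces.

\begin{convention}
We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. We write $A\asymp_+B$ if $|A-B|$ is bounded. The value of $C$ may change from line to line.
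\end{convention}

\begin{convention}
CAT($-1$) spaces are complete, but need not be proper. Each has a basepoint $o$, and $\|x\|=d(o,x)$, $\|g\|=\|g(o)\|$. A tilde marks an object on the target side; in particular $\w g=\Phi(g)$.
\end{convention}

\begin{convention}
A ROSSONCT is a space $\HH^d_\F$ with $2\leq d<\infty$, scaled so that its largest sectional curvature is $-1$. The Cayley plane is allowed.
\end{convention}

\subsection{Geometrically finite groups}
We use the notion of geometrical finiteness of \cite[Definition 12.4.1]{DSU}, whose relevant consequences are listed in \S\ref{subsecGF}. An isomorphism is \emph{type-preserving} if it respects the division of isometries into elliptic, parabolic, and loxodromic ones.

Let $\Phi:G\to\w G$ be a type-preserving isomorphism of nonelementary geometrically finite groups. Let $P$ be a set of representatives for the orbits of parabolic points of $G$, and let $G_p$ be the stabilizer of $p\in P$. The topological half of Tukia's theorem is known in full generality. By work of Bowditch \cite{Bowditch2} and Gerasimov and Potyagailo \cite{GP}, there is always an equivariant homeomorphism $\phi:\Lambda\to\w\Lambda$ of the limit sets, which we call the \emph{boundary extension} of $\Phi$. The main theorem of \cite{DSU2} says that $\phi$ is quasisymmetric if for each $p\in P$ there is $\alpha_p>0$ with
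\begin{equation}\label{linear}
\|\Phi(h)\|\asymp_+\alpha_p\|h\|\qquad(h\in G_p).
\end{equation}
Later, Healy and Hruska \cite{HH} and Mackay and Sisto \cite{MS} obtained quasisymmetric boundary maps for relatively hyperbolic groups whose cusps are modeled on standard horoballs over finitely generated groups. It is also shown in \cite{HH} that this class of cusps is preserved by equivariant quasisymmetries.

\subsection{Main results}
Our first theorem applies to arbitrary cusps.

\begin{theorem}[Sharp form of Tukia's isomorphism theorem]\label{thmtukia}
Let $X,\w X$ be CAT($-1$) spaces, let $G\leq\Isom(X)$ and $\w G\leq\Isom(\w X)$ be nonelementary geometrically finite groups, and let $\Phi:G\to\w G$ be a type-preserving isomorphism.
\begin{itemize}
\item[(i)] The boundary extension of $\Phi$ is quasisymmetric if and only if for every $p\in P$ and all sequences $(h_n)$, $(k_n)$ in $G_p$,
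\begin{equation}\label{sharp}
\|h_n\|-\|k_n\|\to+\infty\quad\Longleftrightarrow\quad\|\Phi(h_n)\|-\|\Phi(k_n)\|\to+\infty.
\end{equation}
\item[(ii)] If $G_p$ is finitely generated, then \eqref{sharp} holds at $p$ if and only if $\|\Phi(h)\|\asymp_+f_p(\|h\|)$ on $G_p$ for some bi-Lipschitz homeomorphism $f_p$ of $[0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{linear} is the case where $f_p$ is linear, and it is not necessary. For example, compare a finite-area hyperbolic surface with a negatively curved metric on the same surface whose cusps are $dt^2+e^{-2u(t)}ds^2$, where $u(t)=2t+\sqrt t$ for large $t$. A cusp generator has $\|h^n\|\asymp_+2\log n$ in the first metric and, before rescaling, $\|h^n\|\asymp_+2u^{-1}(\log n)$ in the second. A criterion resembling (ii) is written down, without proof, in a commented-out passage of the arXiv source of \cite{DSU2}.
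\end{remark}

In a ROSSONCT, each $G_p$ is virtually a lattice in a nilpotent Lie group. The Lie algebra $\fh_p$ of this group has a subspace $\fz_p$ of \emph{vertical} directions, and $\Phi$ induces an isomorphism $\Phi_*:\fh_p\to\w\fh_p$ (see \S\ref{subsecROSS}). The case in which the cusps are ``regular'' was studied in \cite[\S4]{DSU2}. The general answer is as follows.

\begin{theorem}\label{thmalgebraic}
In Theorem \ref{thmtukia}, suppose that $X$ and $\w X$ are ROSSONCTs. Then the following are equivalent:
\begin{itemize}
\item[(A)] The boundary extension of $\Phi$ is quasisymmetric.
\item[(B)] For every $p\in P$, \eqref{linear} holds with $\alpha_p\in\{\frac12,1,2\}$.
\item[(C)] For every $p\in P$, either $\Phi_*(\fz_p)=\w\fz_p$, or each of $\Phi_*(\fz_p)$ and $\w\fz_p$ is equal to $0$ or to $\w\fh_p$.
\end{itemize}
\end{theorem}

For lattices, quasisymmetry was proven in \cite{DSU2} assuming that the base fields satisfy $\dim_\R\F\geq\dim_\R\w\F$. We determine for which $X$ this assumption can be dropped.

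\begin{theorem}\label{thmlattice}
Let $X$ be a ROSSONCT.
\begin{itemize}
\item[(i)] If $X$ is nonreal or $X=\HH^2_\R$, then every type-preserving isomorphism from a lattice in $\Isom(X)$ to a geometrically finite group of isometries of a ROSSONCT has a quasisymmetric boundary extension.
\item[(ii)] If $X=\HH^d_\R$ with $d\geq3$, then there is a type-preserving isomorphism from a lattice in $\Isom(X)$ to a geometrically finite subgroup of $\Isom(\HH^d_\C)$ whose boundary extension is not quasisymmetric.
\end{itemize}
\end{theorem}

Xie's proof of rigidity relies on quasisymmetry, so by (ii) it does not extend to all base fields. We take another route. For a homomorphism $\Phi:G\to\Isom(\w X)$, the \emph{Poincar\'e exponent} is
\[
\delta(\Phi)=\limsup_{R\to\infty}\frac{\log\mathcal N(R)}{R}\in[0,\infty],\quad\text{where }\mathcal N(R)=\#\{g\in G:\|\Phi(g)\|\leq R\}.
\]

\begin{theorem}[Rigidity for arbitrary actions]\label{thmrigid}
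Let $X$ be a ROSSONCT, let $\Delta=\dim_H(\partial X)$, and let $G\leq\Isom(X)$ be a lattice. Let $\w X$ be a CAT($-1$) space and let $\Phi:G\to\Isom(\w X)$ be a homomorphism.
\begin{itemize}
\item[(i)] If $X\neq\HH^2_\R$, then $\delta(\Phi)\geq\Delta$. Equality holds if and only if there is a $\Phi$-equivariant isometric embedding $X\to\w X$.
\item[(ii)] If $X=\HH^2_\R$ and $\Phi$ sends no parabolic element to a loxodromic one, then $\delta(\Phi)\geq1$. Equality holds if and only if $G$ acts faithfully, as a lattice, on a $\Phi(G)$-invariant isometric copy of $\HH^2_\R$ in $\w X$.
\end{itemize}
\end{theorem}

Both differences between (i) and (ii) are unavoidable. A free Fuchsian lattice acts on trees with arbitrarily small exponent, and Fuchsian lattices have nontrivial deformations.

\begin{corollary}\label{corxie}
In Theorem \ref{thmrigid}, suppose also that $\Phi$ is injective and that $\w G=\Phi(G)$ is nonelementary and strongly discrete, i.e.\ $\mathcal N(R)<\infty$ for all $R$. Then $\dim_H\Lambda(\w G)\geq\dim_H(\partial X)$, with equality if and only if $\w G$ stabilizes an isometric copy of $X$.
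\end{corollary}

This answers affirmatively the problem posed at the end of the introduction of \cite{DSU2}. That problem is the special case in which $\w X$ is a ROSSONCT, $\w G$ is geometrically finite, and $\Phi$ is type-preserving.

\begin{remark}
For cocompact $G$ and quasiconvex-cocompact $\Phi$, Theorem \ref{thmrigid}(i) is due to Bourdon \cite{Bourdon}, following Pansu \cite{Pansu} and Hamenst\"adt \cite{Hamenstadt}, and (ii) is due to Bonk and Kleiner \cite{BK2}; see also \cite{BK1,DK}. For related results with Riemannian targets, see \cite{BCG} and, in finite volume, \cite{PS}. For closed surface groups acting on proper spaces, the inequality in (ii) also follows from recent work of Liu and Wang \cite{LW}.

Our proof borrows three ideas. Visual distances are estimated by sums of $e^{-\|\w g\|}$ along paths, in the spirit of Floyd \cite{Floyd} and as in \cite{LW}. These sums are averaged over horizontal curves, as in the length-area method of \cite{Pansu}. Finally, ergodicity on pairs turns a conformal derivative into a M\"obius map, as in Sullivan \cite{Sullivan}. The new point is that the derivative can be constructed from the growth of $\mathcal N$ alone, with no a priori regularity of the boundary map.
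\end{remark}

\noindent{\bf Outline.} Section \ref{secbackground} collects background. Theorem \ref{thmtukia} is proven in Section \ref{sectukia}, and Theorems \ref{thmalgebraic} and \ref{thmlattice} in Section \ref{secROSS}. Section \ref{secrigid}, which is independent of these two, proves Theorem \ref{thmrigid} and Corollary \ref{corxie}. The Appendix verifies that Bourdon's extension theorem does not need properness.

\section{Background}\label{secbackground}

\subsection{CAT($-1$) spaces}
The following facts are in \cite[Chapters 3 and 4]{DSU}. The Gromov product $\langle x|y\rangle_z$ extends continuously to $x,y\in\bord X=X\cup\partial X$. The Busemann function is $\BB_\xi(x,y)=\lim_{z\to\xi}[d(z,x)-d(z,y)]$. For $z\in X$ put $D_z(x,y)=e^{-\langle x|y\rangle_z}$, and let $D=D_o$.

The function $D$ satisfies the triangle inequality on $\bord X$ and is a complete metric on $\partial X$. If $D(x_n,x_m)\to0$, then $(x_n)$ converges to a point of $\partial X$. Distinct points $\xi,\eta\in\partial X$ are joined by a unique geodesic $[\xi,\eta]$, and $D_z(\xi,\eta)=1$ if and only if $z\in[\xi,\eta]$. For $x,y\in X$, $\xi,\eta\in\partial X$, and $g\in\Isom(X)$ we have
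\begin{gather}
D(x,y)\leq e^{d(x,y)-\|x\|},\qquad D(x,\xi)=e^{-(\|x\|+\BB_\xi(o,x))/2},\label{visual}\\
D_x(\xi,\eta)^2=e^{\BB_\xi(o,x)+\BB_\eta(o,x)}D(\xi,\eta)^2,\label{basechange}\\
D(g\xi,g\eta)^2=g'(\xi)g'(\eta)D(\xi,\eta)^2,\label{meanvalue}
\end{gather}
where $g'(\xi)=e^{\BB_\xi(o,g^{-1}o)}=e^{-\|g\|}D(\xi,g^{-1}o)^{-2}$.

For $p\in\partial X$, the \emph{Hamenst\"adt metametric} $D_p(x,y)=D(x,y)/(D(x,p)D(y,p))$ satisfies the triangle inequality on $\bord X\setminus\{p\}$. It is preserved by every $h$ that fixes $p$ \emph{neutrally}, i.e.\ with $h'(p)=1$. By \eqref{visual},
\begin{equation}\label{hamenstadt}
D_p(x,y)=\exp\tfrac12\big[d(x,y)+\BB_p(o,x)+\BB_p(o,y)\big]\qquad(x,y\in X).
\end{equation}
In particular $D_p(o,ho)=e^{\|h\|/2}$ for such $h$. By \eqref{basechange},
\begin{equation}\label{height}
D_p(\xi,\eta)\geq e^{\BB_p(o,x)}\qquad(x\in[\xi,\eta]).
\end{equation}

\subsection{Cross ratios}
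For distinct points $\xi_1,\dots,\xi_4\in\partial X$, write $D_{ij}=D(\xi_i,\xi_j)$ and
\[
[\xi_1,\xi_2,\xi_3,\xi_4]=\frac{D_{12}D_{34}}{D_{13}D_{24}}.
\]
This number is invariant under $\Isom(X)$, and it does not change if $D$ is replaced by $D_p$.

A homeomorphism $\phi$ is \emph{quasisymmetric} if there is an increasing homeomorphism $f$ of $(0,\infty)$ such that $\phi$ sends each ratio $D(z,y)/D(z,x)=s$ to a ratio at most $f(s)$. It is \emph{quasim\"obius} if the same holds for cross ratios. For bounded spaces the two notions agree \cite{Vaisala}. Exchanging $\xi_2$ and $\xi_3$ inverts the cross ratio, so $\phi$ is quasim\"obius if and only if
\begin{equation}\label{sequential}
[\xi_1,\xi_2,\xi_3,\xi_4]\to0\quad\Longleftrightarrow\quad[\phi\xi_1,\phi\xi_2,\phi\xi_3,\phi\xi_4]\to0
\end{equation}
along every sequence of quadruples.

As observed in \cite{BK1}, along a sequence of quadruples in any metric space,
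\begin{equation}\label{minratio}
\frac{D_{12}D_{34}}{D_{13}D_{24}}\to0\quad\Longleftrightarrow\quad\frac{\min(D_{12},D_{34})}{\min(D_{13},D_{24})}\to0.
\end{equation}
Indeed, let $m\leq M$ be the factors of the numerator and $m'\leq M'$ those of the denominator. The triangle inequality gives $M\leq m+2M'$ and $M'\leq m'+2M$. So $M/M'\leq3$ if $m\leq m'$, while $M/M'$ is bounded below if $m/m'$ is.

\subsection{Geometrically finite groups}\label{subsecGF}
A nonelementary geometrically finite group $G$ is strongly discrete and has the following properties \cite[\S\S12.3--12.4]{DSU}, \cite[Appendix]{DSU2}.
\begin{itemize}
\item[(I)] The limit set $\Lambda$ is compact and perfect, and $G$ acts on it as a convergence group. Every point of $\Lambda$ is conical or bounded parabolic, and $P$ is finite.
\item[(II)] For $p\in P$, the group $G_p$ fixes $p$ neutrally and acts cocompactly on $\Lambda\setminus\{p\}$.
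\item[(III)] For each $t$, the points that lie on geodesics with endpoints in $\Lambda$, but in no translate of a horoball $\{x:\BB_p(o,x)>t\}$ with $p\in P$, are at bounded distance from $G(o)$.
\end{itemize}
Two convergence actions of a countable group as in (I) that have the same maximal parabolic subgroups are equivariantly homeomorphic \cite[Theorem II and its corollaries]{GP}. A type-preserving isomorphism matches the maximal parabolic subgroups \cite[\S3]{DSU2}. This produces the boundary extension $\phi$, and $\Phi(G_p)=\w G_{\phi(p)}$.

\subsection{ROSSONCTs}\label{subsecROSS}
Let $X=\HH^d_\F$ and $p\in\partial X$. The isometries fixing $p$ neutrally form a group $N\rtimes M$, with $M$ compact and fixing $o$, and $N$ nilpotent and simply transitive on $\partial X\setminus\{p\}$. The Lie algebra of $N$ is $\fn=\fv\oplus\fz$, where $\fz=[\fn,\fn]=[\fv,\fv]$ is central. If $\F=\R$ then $\fz=0$, and otherwise $\fz$ is the whole center. We have $\Delta=\dim\fv+2\dim\fz$, balls of radius $R\geq1$ have volume $\asymp e^{\Delta R}$, and
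\begin{equation}\label{norm}
\|\exp(v+z)\|\asymp_+\log(1+|v|^2+|z|)\qquad(v\in\fv,\ z\in\fz)
\end{equation}
(cf.\ \cite[(3.5)]{CI}).

There are \emph{horospherical coordinates} $x(n,\tau)$, $n\in N$, $\tau\in\R$, with $x(n,0)=n(o)$, in which the metric and the volume are
\begin{equation}\label{metric}
d\tau^2+e^{2\tau}g_\fv+e^{4\tau}g_\fz\qquad\text{and}\qquad e^{\Delta\tau}\,dn\,d\tau.
\end{equation}
Here $g_\fv$ and $g_\fz$ are left-invariant and $dn$ is Haar measure. The geodesic $\tau\mapsto x(n,\tau)$ runs from $p$ to a boundary point, which we identify with $n$. A lattice acts ergodically on $\partial X$ and on $\partial X\times\partial X$ for the resulting measure class, by Moore's theorem \cite[\S2.2]{Zimmer}.

Let $H\leq N\rtimes M$ be discrete. By \cite{AX} (cf.\ \cite[Lemma 3.4]{CI}), after a conjugation in $N$, a finite index subgroup $H_0\leq H$ preserves a connected subgroup $V\leq N$ and acts on it freely and cocompactly by left translations. So $H_0$ is identified with a lattice in $V$, and this identification changes $\|h\|$ by a bounded amount. For $H=G_p$, we let $\fh_p$ be the Lie algebra of $V$ and put $\fz_p=\fh_p\cap\fz$.

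In the setting of Theorem \ref{thmalgebraic}, we can shrink $H_0$ so that $\Phi(H_0)$ is likewise a lattice in a group $\w V$. By Mal'cev's theorem \cite[Theorem 2.11]{Raghunathan}, $\Phi$ extends to an isomorphism $V\to\w V$. Its derivative is $\Phi_*$.

\section{Proof of Theorem \ref{thmtukia}}\label{sectukia}

Fix $p\in P$, let $\w p=\phi(p)$, and choose a compact set $K\subset\Lambda\setminus\{p\}$ with $G_p(K)=\Lambda\setminus\{p\}$. The function $D_p(o,\cdot)$ is bounded on $K$. So for $h,k\in G_p$, $\xi\in hK$, and $\eta\in kK$, \eqref{hamenstadt} gives
\begin{equation}\label{dictionary}
D_p(\xi,\eta)\asymp_+e^{\|h^{-1}k\|/2},\qquad D_{\w p}(\phi\xi,\phi\eta)\asymp_+e^{\|\Phi(h^{-1}k)\|/2}.
\end{equation}
The second estimate is the first one applied to $\w G$ and $\phi(K)$.

\subsection{Necessity of \eqref{sharp}}
Suppose that $\phi$ is quasisymmetric and that $\|h_n\|-\|k_n\|\to+\infty$. It suffices to show that $\|\w h_n\|-\|\w k_n\|\to+\infty$ along a subsequence, as the situation is symmetric. If $k_n$ has a constant subsequence, this follows from strong discreteness. Otherwise all four norms tend to infinity. For fixed $\zeta\in K$, \eqref{dictionary} gives
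\[
[\zeta,k_n\zeta,h_n\zeta,p]=\frac{D_p(\zeta,k_n\zeta)}{D_p(\zeta,h_n\zeta)}\asymp e^{(\|k_n\|-\|h_n\|)/2}\to0.
\]
The cross ratio of the images is $\asymp e^{(\|\w k_n\|-\|\w h_n\|)/2}$, and it tends to $0$ by \eqref{sequential}.

\subsection{Sufficiency of \eqref{sharp}}
We begin by normalizing triples.

\begin{lemma}\label{lemtriples}
Consider a sequence of triples of distinct nonparabolic points of $\Lambda$. After passing to a subsequence and moving each triple by an element of $G$, one of the following holds:
\begin{itemize}
\item[(a)] the triples converge to a triple of distinct points;
\item[(b)] for some $p\in P$, their three mutual $D_p$-distances tend to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a point $c_n$ on one side of the $n$th ideal triangle, at bounded distance from the other two. If $d(c_n,G(o))$ is bounded along a subsequence, we can make $c_n$ bounded. The mutual $D$-distances are then bounded below, and compactness of $\Lambda$ gives (a). Otherwise, by (III), we can arrange that $\BB_p(o,c_n)\to\infty$ for some $p\in P$. Then \eqref{height} gives (b).
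\end{proof}

Assume \eqref{sharp}, and consider a sequence of quadruples with $[\xi_1,\xi_2,\xi_3,\xi_4]\to0$. By symmetry, \eqref{sequential} will follow once we show that the image cross ratios tend to $0$ along a subsequence. Nonparabolic points are dense in $\Lambda$, so after a small perturbation no $\xi_i$ is parabolic. Apply Lemma \ref{lemtriples} to $(\xi_1,\xi_3,\xi_4)$, moving $\xi_2$ along with it. This changes neither cross ratio.

In case (a), $D(\xi_1,\xi_2)\to0$, and the conclusion follows from the continuity and injectivity of $\phi$.

In case (b), let $D_{ij}=D_p(\xi_i,\xi_j)$ and $\w D_{ij}=D_{\w p}(\phi\xi_i,\phi\xi_j)$. Then $D_{13},D_{14},D_{34}\to\infty$. Also $D_{24}\to\infty$. Indeed, if $D_{24}$ were bounded along a subsequence, then \eqref{minratio} would force $D_{12}\to0$ along it, and $D_{14}$ would be bounded.

Passing to a subsequence, let $ij\in\{12,34\}$ realize $\min(D_{12},D_{34})$. By \eqref{minratio}, $(1+D_{ij})/(1+D_{kl})\to0$ for both $kl=13$ and $kl=24$. By \eqref{dictionary} and \eqref{sharp}, it follows that $(1+\w D_{ij})/(1+\w D_{kl})\to0$ for both. Hence $\w D_{ij}/\min(\w D_{13},\w D_{24})\to0$, and \eqref{minratio} completes the proof of (i).

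\subsection{Finitely generated cusps}
The existence of $f_p$ clearly implies \eqref{sharp}. Conversely, \eqref{sharp} has two consequences on $G_p$. First, there is $L_0$ such that $\|h\|-\|k\|\geq L_0$ implies $\|\w h\|-\|\w k\|\geq1$. Second, $\|\w h\|-\|\w k\|$ is bounded above whenever $\|h\|-\|k\|$ is.

If $G_p$ is finitely generated, then the numbers $\|h\|$ are $c$-dense in $[0,\infty)$ for some $c$. Let $L=L_0+2c$, and choose $h_j\in G_p$ with $|\|h_j\|-jL|\leq c$ and $h_0=\mathrm{id}$. Then $1\leq\|\w h_{j+1}\|-\|\w h_j\|\leq C$. So the piecewise linear function with $f_p(jL)=\|\w h_j\|$ is bi-Lipschitz, and $\|\w h\|\asymp_+f_p(\|h\|)$ by the second consequence. This proves (ii).\qed

\section{Applications to ROSSONCTs}\label{secROSS}

\begin{proof}[Proof of Theorem \ref{thmalgebraic}]
Fix $p\in P$. For $u\in\fh_p$ let $\ell(u)=\|\exp u\|$ and $\w\ell(u)=\|\exp\Phi_*u\|$. Since $H_0$ is cocompact in $V$ and has finite index in $G_p$, the sets
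\[
\{(\ell(u),\w\ell(u)):u\in\fh_p\}\quad\text{and}\quad\{(\|h\|,\|\w h\|):h\in G_p\}
\]
are at finite Hausdorff distance in $\R^2$. So \eqref{linear} and \eqref{sharp} can be tested on $\ell$ and $\w\ell$. By \eqref{norm},
\[
\ell(u)\asymp_+\log\big(1+\operatorname{dist}(u,\fz_p)^2+|u|\big),\qquad
\w\ell(u)\asymp_+\log\big(1+\operatorname{dist}(u,\Phi_*^{-1}\w\fz_p)^2+|u|\big).
\]
These formulas give (C)$\Rightarrow$(B), and Theorem \ref{thmtukia} gives (B)$\Rightarrow$(A).

Assume (A). For $u\neq0$, let $\nu(u)=1$ if $u\in\fz_p$ and $\nu(u)=2$ otherwise. Define $\w\nu$ in the same way from $\Phi_*^{-1}\w\fz_p$. As $t\to\infty$,
\[
\ell(e^{t/\nu(u)}u)=t+O(1),\qquad\w\ell(e^{t/\nu(u)}u)=t\,\w\nu(u)/\nu(u)+O(1).
\]
So \eqref{sharp} forces $\w\nu/\nu$ to be constant. If the constant is $1$, then $\Phi_*(\fz_p)=\w\fz_p$. Otherwise both $\nu$ and $\w\nu$ are constant. This is (C).
\end{proof}

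\begin{proof}[Proof of Theorem \ref{thmlattice}(i)]
For a lattice, $\fh_p=\fn$. If $X=\HH^2_\R$, then $\dim\fh_p=1$ and (C) is automatic. If $X$ is nonreal, then $\fz_p$ is both the commutator and the center of $\fh_p$. So $\Phi_*(\fz_p)$ is both the commutator and the center of $\w\fh_p$. Since $\w\fz_p$ contains the commutator and is central, (C) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thmlattice}(ii)}
We use bending in the sense of Johnson and Millson \cite{JM}. Bending into $\HH^d_\C$ was studied by Ballas, Paupert, and Will \cite{BPW}, who noticed that it produces screw parabolic elements. For general stability theorems related to Lemma \ref{lemstable}, see \cite{GW}. We give direct proofs of what we need.

Let $B$ be the form $-x_0y_0+x_1y_1+\dots+x_dy_d$. Let $G$ be the group of matrices in $\mathrm O(d,1;\Z)$ that preserve the upper sheet and are congruent to the identity mod $3$. This is a noncompact lattice in $\Isom(X)$, where $X=\HH^d_\R\subset\w X=\HH^d_\C$. By Minkowski's lemma, no element of $G$ has a root of unity other than $1$ as an eigenvalue. So $G$ is torsion-free, and each $G_p$ is a lattice of translations of $\R^{d-1}$.

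Call the hyperplanes $v^\perp$, $v\in G(e_d)$, \emph{walls}. They form a locally finite family. For $v,v'\in G(e_d)$ we have $B(v,v')\equiv1\pmod 3$. So distinct walls are disjoint, each is co-oriented by its vector $v$, and walls with a common ideal point have $B(v,v')=1$.

Let $R_v^\theta\in\mathrm U(d,1)$ multiply $v$ by $e^{i\theta}$ and fix its orthogonal complement. Take $o\in X$ on no wall, and define
\[
g_\theta=\Phi_\theta(g)=R_{v_1}^{\pm\theta}\cdots R_{v_j}^{\pm\theta}\,g,
\]
where $v_1,\dots,v_j$ are the walls crossed in turn by a path from $o$ to $g(o)$, and the signs record the directions of crossing. The walls are disjoint, so the product is independent of the path, and $\Phi_\theta$ is a homomorphism. It is continuous in $\theta$, and $\Phi_0$ is the inclusion. Moving $o$ conjugates $\Phi_\theta$ by an element that tends to the identity as $\theta\to0$.

\begin{lemma}\label{lemcusp}
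Let $p\in P$ and let $\theta\geq0$ be small. Then $\Phi_\theta(G_p)$ neutrally fixes a point $p_\theta$, with $p_\theta\to p$ as $\theta\to0$. Moreover, $\|h_\theta\|\to\infty$ as $h\to\infty$ in $G_p$, uniformly in $\theta$. If $p$ lies on a wall and $\theta>0$, then $\Phi_\theta$ violates \eqref{sharp} at $p$.
\end{lemma}

\begin{proof}
Represent $p$ by an integral null vector. Walls that miss $p$ have $|B(v,p)|\geq1$, so they all miss some horoball at $p$. We may move $o$ into that horoball. If no wall contains $p$, then $\Phi_\theta=\Phi_0$ on $G_p$ and we are done.

Otherwise, use coordinates $(x_1,x')$ on $\R^{d-1}$ in which the walls through $p$ are hyperplanes $x_1=\mathrm{const}$. They all have the same co-orientation. Each $h\in G_p$ translates by a vector $(m(h)a,x'(h))$, where $a>0$ is fixed and $m:G_p\to\Z$ is onto.

Write the Heisenberg group as $\C^{d-1}\times\R$, with product $(z,t)(z',t')=(z+z',t+t'+\operatorname{Im}\sum\bar z_lz'_l)$. For a wall through $p$, the map $R^\theta_v$ is a rotation of the first coordinate conjugated by a real translation, and it commutes with the translations $T_{(0,x')}$. Hence
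\[
h_\theta=b_\theta^{m(h)}T_{(0,x'(h))}.
\]
Here $b_\theta$ is the rotation of the first coordinate by $\psi=k\theta$, followed by a translation by some $(z,t)\in\C\times\R$. The integer $k\geq1$ is the number of walls per period, and $(z,t)\to(a,0)$ as $\theta\to0$. For $m,\theta>0$, the translation part of $b_\theta^m$ is
\[
\Big(z\,\frac{e^{im\psi}-1}{e^{i\psi}-1},\ \ mt+|z|^2\,\frac{m\sin\psi-\sin m\psi}{4\sin^2(\psi/2)}\Big).
\]
If $m\psi\leq\pi$, the first entry has modulus at least $2|z|m/\pi$. If $m\psi\geq\pi$ and $\theta$ is small, the second entry is at least $m(|z|^2/(2\psi)-|t|)\geq m$. By \eqref{norm}, $\|h_\theta\|\geq\log(1+|m(h)|+|x'(h)|)-C$ uniformly in $\theta$.

Now fix $\theta>0$. The first entry is bounded and the second is $\asymp m$ for large $m$. The reflection in a wall through $p$ normalizes $G_p$, so there is $h\in G_p$ with $m(h)\neq0$ and $x'(h)=0$. Since $d\geq3$, there is also a nontrivial $f\in G_p$ with $m(f)=0$. Then
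\[
\|h^n\|\asymp_+\|f^n\|\asymp_+\|f_\theta^n\|\asymp_+2\log n,\qquad\text{but}\qquad\|h_\theta^n\|\asymp_+\log n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemstable}
For small $\theta$, $\Phi_\theta$ is a type-preserving isomorphism onto a geometrically finite group.
\end{lemma}

\begin{proof}
Remove from $X$ an invariant family of disjoint open horoballs, leaving a set $X_0\ni o$ contained in $G(B(o,\sigma))$. Fix a large $L$. Given $g\in G$, mark points on $[o,go]$ as follows. Start with $y_0=o$, and let $y_{i+1}$ be the first point of $X_0$ at distance at least $L$ beyond $y_i$, as long as there is one. Each segment $[y_i,y_{i+1}]$ consists of a piece of length at most $L$ and at most one passage through a horoball. Replacing the $y_i$ by nearby orbit points, we get
\[
g=s_1\cdots s_kf,\qquad\|s_i\|\geq L-2\sigma,\qquad\langle s_i^{-1}o|s_{i+1}o\rangle_o\leq3\sigma.
\]
Here $f\in E$ and $s_i\in S:=\bigcup_{p\in P}EG_pE$, where $E$ is a finite symmetric set depending only on $L$.

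We claim that $s_\theta(o)\to s(o)$ in the compact space $\bord\w X$ as $\theta\to0$, uniformly in $s\in S$. This is clear for each fixed $s$. If $s=f_1hf_2$ with $h\to\infty$ in $G_p$ and $\theta\to0$, then $D(h_\theta o,p_\theta)=e^{-\|h_\theta\|/2}\to0$ by Lemma \ref{lemcusp}. So both $s_\theta(o)$ and $s(o)$ tend to $f_1(p)$, which proves the claim.

Since $D$ is continuous, for small $\theta$ and all $g$ the points $x_i=(s_1\cdots s_i)_\theta(o)$ satisfy
\[
d(x_{i-1},x_i)\geq L-2\sigma-1,\qquad\langle x_{i-1}|x_{i+1}\rangle_{x_i}\leq3\sigma+1.
\]
If $L$ was chosen large enough, the local-to-global principle \cite[Chapter 5]{GH} applies. It shows that $d(x_0,x_k)\geq\frac12\sum d(x_{i-1},x_i)$, and that $[x_0,x_k]$ lies in a bounded neighborhood of $\bigcup[x_{i-1},x_i]$.

Thus a bound on $\|g_\theta\|$ bounds $k$ and every $\|(s_i)_\theta\|$, which leaves finitely many $g$. So $\Phi_\theta$ is discrete, and it is injective because $G$ is torsion-free. Parabolic elements stay parabolic by Lemma \ref{lemcusp}. If $g$ is loxodromic, then the segments $[o,g^no]$ go only boundedly deep into horoballs. So $k\gtrsim n$ for $g^n$, and $g_\theta$ is loxodromic.

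Finally, for $h\in G_p$ the segment $[o,h_\theta o]$ is uniformly close to $[o,p_\theta]\cup[h_\theta o,p_\theta]$. So all geodesics between orbit points lie in a bounded neighborhood of $\Phi_\theta(G)\big(\bigcup_{p}[o,p_\theta]\big)$. By \cite[\S2.5]{Bowditch1}, so does the convex hull of the limit set. As $y\to p_\theta$ along $[o,p_\theta]$, we have $d(y,h_\theta y)\to0$ for each $h\in G_p$. Hence, at points within bounded distance of $y$, the number of group elements with bounded displacement tends to infinity. By volume comparison, the injectivity radius at these points tends to $0$. So the thick part of the convex core is compact, which is one of the equivalent definitions of geometrical finiteness in \cite{Bowditch1}.
\end{proof}

The parabolic point $[e_0+e_1]$ lies on the wall $e_d^\perp$. So Lemmas \ref{lemcusp} and \ref{lemstable} and Theorem \ref{thmtukia} prove Theorem \ref{thmlattice}(ii).\qed

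\section{Proof of Theorem \ref{thmrigid}}\label{secrigid}

A lattice in $\Isom(X)$ has Poincar\'e exponent $\Delta$. It therefore suffices to assume that $\delta(\Phi)\leq\Delta$ and to construct the required copy of $X$. We make this assumption throughout the section. The following counting argument is standard; cf.\ \cite{Yang}.

\begin{lemma}\label{lemcount}
The group $\Phi(G)$ contains loxodromic elements and has no finite orbit in $\partial\w X$. Moreover,
\begin{equation}\label{count}
\mathcal N(R)\lesssim e^{\Delta R}.
\end{equation}
\end{lemma}

\begin{proof}
The orbit is unbounded, since $\mathcal N(R)<\infty$. Suppose that a finite index subgroup fixes $\pi\in\partial\w X$. Its commutator subgroup fixes $\pi$ neutrally and contains a free group of rank two. For a word $h$ of length $n$ in this free group, the triangle inequality for $D_\pi$ gives $e^{\|\w h\|/2}\lesssim n$. This forces $\delta(\Phi)=\infty$, a contradiction. By the classification of isometric actions \cite[Chapters 6 and 7]{DSU}, $\Phi(G)$ thus contains three loxodromic elements with six distinct fixed points.

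Taking high powers of these, we find $\varepsilon>0$ and $f_1,f_2,f_3\in G$ such that $e^{-\|\w f_i\|}\leq\varepsilon^2$ and, for $i\neq j$,
\[
D(\w f_io,\w f_jo)\geq4\varepsilon,\qquad D(\w f_i^{-1}o,\w f_j^{-1}o)\geq4\varepsilon.
\]
Given $x,y\in\w X$, some $i$ satisfies both $D(x,\w f_io)\geq2\varepsilon$ and $D(y,\w f_i^{-1}o)\geq2\varepsilon$, as each condition excludes at most one index. Then $D(\w f_io,\w f_iy)=e^{-\|\w f_i\|}/D(y,\w f_i^{-1}o)\leq\varepsilon$, so $D(x,\w f_iy)\geq\varepsilon$.

Let $A_n=\{g:n\leq\|\w g\|<n+1\}$. For $g\in A_n$ and $\|\w h\|\leq R$, apply this to $x=\w g^{-1}o$ and $y=\w ho$, and put $u=gf_ih$. Then $\|\w u\|\leq R+n+C$ and $\langle o|\w uo\rangle_{\w go}\leq\log(1/\varepsilon)$. So $\w go$ is boundedly close to the point of $[o,\w uo]$ at distance $\min(n,\|\w u\|)$ from $o$. Hence $u$ comes from at most $M$ pairs $(g,h)$, for a constant $M$, and
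\[
\#(A_n)\,\mathcal N(R)\leq M\,\mathcal N(R+n+C).
\]
Iterating gives $(\#(A_n)/M)^k\leq\mathcal N(k(n+C))$. Letting $k\to\infty$ gives $\#(A_n)\leq Me^{\Delta(n+C)}$, and \eqref{count} follows.
\end{proof}

\subsection{Completion of the proof assuming $X\neq\HH^2_\R$}
Let $b=1$ if $X$ is real and $b=2$ otherwise. Since $\Delta\geq2$ in the first case and $\Delta\geq4$ in the second, we can fix $q$ with
\[
1<q<\Delta/b.
\]

Remove from $X$ an invariant family of open horoballs with disjoint closures, leaving a set $X_0\subset G(B(o,\sigma))$. If $G$ is cocompact, then $X_0=X$. Let $t(x)=d(x,X_0)$, and let $r:X\to X_0$ be the nearest point retraction. By \eqref{metric}, every rectifiable path $c$ satisfies
\begin{equation}\label{retract}
\operatorname{length}(r\circ c)\leq\int_ce^{bt}.
\end{equation}
Choose a Borel map $\gamma:X\to G$ with $d(r(x),\gamma(x)o)\leq\sigma$, and let $F(x)=\Phi(\gamma(x))(o)\in\w X$. Since $G$ is discrete, there is a constant $C$ such that for all $x,y\in X$ and $g\in G$,
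\begin{equation}\label{coarse}
d(r(y),g\,r(x))\leq1\quad\Longrightarrow\quad d(F(y),\w gF(x))\leq C.
\end{equation}
The role of the derivative of $F$ is played by the function
\[
\omega(x)=\exp\big(bt(x)+\|x\|-\|F(x)\|\big).
\]

\begin{lemma}\label{lemchain}
If $c$ is a path of length at least $1$ from $x$ to $y$, then $D(F(x),F(y))\lesssim\int_ce^{-\|\cdot\|}\omega$.
\end{lemma}

\begin{proof}
Cut $c$ into pieces on each of which $\int e^{bt}\in[\frac12,1]$. By \eqref{retract} and \eqref{coarse}, the $F$-image of each piece has bounded diameter. By \eqref{visual}, the $D$-distance between the images of its endpoints is $\lesssim e^{-\|F(z)\|}$ for every point $z$ of the piece. It is therefore $\lesssim\int e^{bt-\|F\|}$, the integral being over the piece. Sum over the pieces.
\end{proof}

Fix horospherical coordinates $x(\xi,\tau)$, $\xi\in N$, and write $\omega(\xi,\tau)=\omega(x(\xi,\tau))$. For $\xi$ in a compact set and $\tau\geq0$ we have $\|x(\xi,\tau)\|\asymp_+\tau$.

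\begin{lemma}\label{lemmoment}
For every compact set $K\subset N$,
\begin{equation}\label{moment}
\sup_{m\geq0}\int_K\int_m^{m+1}\omega(\xi,\tau)^q\,d\tau\,d\xi<\infty.
\end{equation}
Moreover, for almost every $\xi$ we have $t(x(\xi,\tau))\leq\tau/4$ for all large $\tau$.
\end{lemma}

\begin{proof}
For $s\geq0$, let $Z_s=\{x:\|r(x)\|\leq\sigma,\ t(x)\geq s\}$. By \eqref{metric}, $\vol(Z_s)\lesssim e^{-\Delta s}$. A point $x$ with $t(x)\geq s$ lies in $\gamma(x)Z_s$. So by \eqref{count},
\[
\vol\{x:t(x)\geq s,\ \|F(x)\|\leq R\}\lesssim e^{\Delta(R-s)}.
\]
Any ball of radius $R$ in $X$ contains $\lesssim e^{\Delta R}$ points of $G(o)$, so also
\[
\vol\{x:t(x)\geq s,\ \|x\|\leq R\}\leq\int_{Z_s}\#\{g:d(x,g^{-1}o)\leq R\}\,dx\lesssim e^{\Delta(R-s)}.
\]
On $K\times[m,m+1]$ we have $d\xi\,d\tau\asymp e^{-\Delta m}\,d\!\vol$. Partition this set according to the integers $s=\lfloor t\rfloor\geq0$ and $j=\lfloor m-\|F\|\rfloor$. By the two estimates, the $(s,j)$th part has measure $\lesssim e^{-\Delta s-\Delta\max(j,0)}$. On this part $\omega\asymp e^{bs+j}$. So the integral in \eqref{moment} is
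\[
\lesssim\sum_{s\geq0}e^{(qb-\Delta)s}\sum_{j\in\Z}e^{qj-\Delta\max(j,0)}<\infty.
\]
The second estimate also shows that the subset of $K\times[m,m+1]$ where $t\geq m/5$ has measure $\lesssim e^{-\Delta m/5}$. Since $t$ is $1$-Lipschitz, the last assertion follows from the Borel--Cantelli lemma.
\end{proof}

By \eqref{moment}, $\int_0^\infty e^{-\tau}\omega(\xi,\tau)\,d\tau<\infty$ for almost every $\xi$. For such $\xi$, Lemma \ref{lemchain} shows that the limit
\[
\phi(\xi)=\lim_{\tau\to\infty}F(x(\xi,\tau))\in\partial\w X
\]
exists. The map $\phi$ is measurable and has separable range. We now construct its conformal derivative.

\begin{lemma}\label{lemderivative}
The map $\phi$ is equivariant. There is a measurable function $w:\partial X\to(0,\infty)$ such that for all $g\in G$ and almost all $\xi$,
\begin{equation}\label{conformal}
w(g\xi)\,g'(\xi)=\w g'(\phi\xi)\,w(\xi).
\end{equation}
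\end{lemma}

\begin{proof}
We work on a $G$-invariant conull set where all the relevant almost sure statements hold.

\emph{Step 1: comparing rays.} Given $g$ and $\xi$, there is $a\in\R$ such that the points $x_\tau=x(\xi,\tau)$ and $y_\tau=x(g\xi,\tau+a)$ satisfy $d(gx_\tau,y_\tau)=O(e^{-\tau})$. Eventually $t(x_\tau)\leq\tau/4$, so \eqref{retract} gives $d(r(y_\tau),g\,r(x_\tau))\to0$. By \eqref{coarse}, $d(F(y_\tau),\w gF(x_\tau))\leq C$ for large $\tau$. In particular $\phi(g\xi)=\w g\phi(\xi)$.

As $\tau\to\infty$, we have $t(y_\tau)-t(x_\tau)\to0$ and
\[
\|y_\tau\|-\|x_\tau\|\to-\log g'(\xi),\qquad\|\w gF(x_\tau)\|-\|F(x_\tau)\|\to-\log\w g'(\phi\xi).
\]
Put $J(g,\xi)=\w g'(\phi\xi)/g'(\xi)$. Then for large $\tau$,
\begin{equation}\label{shift}
\omega(g\xi,\tau+a)\asymp J(g,\xi)\,\omega(\xi,\tau),
\end{equation}
where the implied constants are independent of $g$ and $\xi$.

\emph{Step 2: averaging.} For positive integers $T$, let $w_T(\xi)=\frac1T\int_0^T\omega(\xi,\tau)\,d\tau$. By \eqref{moment}, these functions are bounded in $L^q(K)$ for each compact $K$. Since $q>1$, weak compactness, Mazur's lemma, and a diagonal argument give convex combinations $W_j$ of $\{w_T:T\geq j\}$ that converge almost everywhere and in $L^1_{\mathrm{loc}}$ to a finite function $W\geq0$.

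Since $\sum T^{-q}<\infty$, \eqref{moment} also implies that $\frac1T\int_T^{T+1}\omega(\xi,\tau)\,d\tau\to0$ almost everywhere. So the shift by $a$ in \eqref{shift} is negligible in the averages:
\[
C^{-1}J(g,\xi)w_T(\xi)-o(1)\leq w_T(g\xi)\leq CJ(g,\xi)w_T(\xi)+o(1).
\]
Hence $W(g\xi)\asymp J(g,\xi)W(\xi)$ uniformly in $g$ and $\xi$. Define
\[
w(\xi)=\sup_{g\in G}W(g\xi)/J(g,\xi).
\]
Then $w\asymp W$, and the chain rule $J(hg,\xi)=J(h,g\xi)J(g,\xi)$ gives \eqref{conformal}.

\emph{Step 3: positivity.} Fix $v\in\fv\setminus\{0\}$ and a compact set $K\subset N$, and let $K'=K\exp([0,1]v)$. By \eqref{metric}, the path $u\mapsto x(\xi\exp(uv),\tau)$, $0\leq u\leq1$, has speed $e^\tau|v|$. Apply Lemma \ref{lemchain} to it and integrate over $\xi\in K$. Haar measure on $N$ is right-invariant, so for large $\tau$ we get
\[
\int_KD\big(F(x(\xi,\tau)),F(x(\xi\exp v,\tau))\big)\,d\xi\lesssim\int_{K'}\omega(\xi,\tau)\,d\xi,
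\]
with a constant depending only on $K$ and $v$. The left side converges as $\tau\to\infty$, by bounded convergence. Averaging over $\tau$ and taking the convex combinations of Step 2 gives
\[
\int_KD\big(\phi(\xi),\phi(\xi\exp v)\big)\,d\xi\lesssim\int_{K'}W.
\]
Suppose that $W=0$ almost everywhere. Then $\phi$ is almost everywhere invariant under right translation by each element of $\exp(\fv)$. These elements generate $N$, so $\phi$ is essentially constant. Its value is fixed by $\Phi(G)$, contradicting Lemma \ref{lemcount}. So the invariant set $\{w>0\}$ has positive measure, and by ergodicity it is conull.
\end{proof}

By \eqref{meanvalue} and \eqref{conformal}, the function $D(\phi\xi,\phi\eta)^2/(w(\xi)w(\eta)D(\xi,\eta)^2)$ is $G$-invariant on $\partial X\times\partial X$. By ergodicity it is essentially constant, and the constant is positive because $\phi$ is not essentially constant. After rescaling $w$, for almost all $(\xi,\eta)$ we have
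\begin{equation}\label{mobius}
D(\phi\xi,\phi\eta)^2=w(\xi)w(\eta)D(\xi,\eta)^2.
\end{equation}

It remains to remove the null set. Let $E$ be the conull set of $\eta$ for which \eqref{mobius} holds for almost every $\xi$, and fix distinct $\eta_1,\eta_2\in E$. Since $D\leq1$, we have $w(\xi)\leq\min_i(w(\eta_i)D(\xi,\eta_i)^2)^{-1}$ almost everywhere. So $w\leq L$ almost everywhere for some $L$, and we may assume that this holds on $E$.

For $\xi,\eta\in E$ and almost every $\zeta$, we get $D(\phi\xi,\phi\eta)\leq L(D(\xi,\zeta)+D(\zeta,\eta))$. Letting $\zeta\to\xi$ shows that $\phi$ is Lipschitz on $E$. So it extends to a continuous equivariant map on $\partial X$. Taking $\eta=\eta_1,\eta_2$ in \eqref{mobius} shows that $w$ also has a continuous version. Then \eqref{mobius} holds everywhere. A zero of $w$ would make $\phi$ constant, so $w>0$.

Theorem \ref{thmbourdon} now provides an isometric embedding $X\to\w X$, which is equivariant by the uniqueness assertion there. This proves Theorem \ref{thmrigid}(i).\qed

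\subsection{Completion of the proof assuming $X=\HH^2_\R$}
Now $\Delta=1$ and $\partial X=S^1$. We will show that the limit set $\w\Lambda$ of $\Phi(G)$ is a M\"obius image of $S^1$. It does not change on passing to a finite index subgroup, so for the moment we assume that $G$ is torsion-free and preserves orientation.

\begin{lemma}\label{lemBV}
There are a dense invariant set $E\subset S^1$ and an equivariant map $\phi:E\to\w\Lambda$ of bounded variation. That is, the sums $\sum_iD(\phi\xi_i,\phi\xi_{i+1})$ over cyclically ordered finite subsets of $E$ are bounded.
\end{lemma}

\begin{proof}
\emph{Case 1: $G$ is not cocompact.} Let $E$ be the set of parabolic points. If $G_p=\langle h\rangle$, then $\w h$ is not loxodromic by hypothesis and not elliptic by \eqref{count}. So it is parabolic, and we let $\phi(p)$ be its fixed point.

Let $\mathcal F$ be an ideal polygon that is a fundamental domain. Its translates form a tree under adjacency. Let $\mathcal P_R$ be the union of the tiles in the component of $\mathcal F$ in the subgraph $\{g\mathcal F:\|\w g\|\leq R\}$. This is a finite-sided ideal polygon, and for large $R$ its vertices include any given finite subset of $E$. Each side of $\mathcal P_R$ is a side of a tile $g\mathcal F$ with $R-C\leq\|\w g\|\leq R$.

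Let $\xi=g(p)$ be an endpoint of such a side, where $p$ is a vertex of $\mathcal F$ and $G_p=\langle h\rangle$. Put $\pi=\phi(\xi)$ and $\beta=\BB_\pi(o,\w go)\leq R$. By \eqref{hamenstadt} and the triangle inequality for $D_\pi$,
\[
e^{(\|\w g\w h^j\|+\beta)/2}\leq e^{(R+\beta)/2}+|j|\,e^{\beta+\|\w h\|/2}.
\]
So $\|\w g\w h^j\|\leq R+C$ whenever $|j|\leq e^{(R-\beta)/2}$. Let $n(\xi)$ be the number of tiles $u\mathcal F$ with vertex $\xi$ and $\|\w u\|\leq R+C$. Then by \eqref{visual},
\[
D(\w go,\phi\xi)\asymp e^{-R}e^{(R-\beta)/2}\lesssim e^{-R}n(\xi).
\]
Consequently $D(\phi\xi,\phi\xi')\lesssim e^{-R}(n(\xi)+n(\xi'))$ for each side $[\xi,\xi']$ of $\mathcal P_R$. The sum over all sides is $\lesssim e^{-R}\mathcal N(R+C)\lesssim1$.

\emph{Case 2: $G$ is cocompact.} Choose $a\in G$ with $\w a$ loxodromic, and denote attracting fixed points by a superscript $+$. Let $E=G(a^+)$ and $\phi(ga^+)=\w g(\w a^+)$. This is well defined, because the stabilizer of $a^+$ is cyclic. Choose $\gamma(x)\in G$ with $d(x,\gamma(x)o)$ bounded, and let $F(x)=\Phi(\gamma(x))(o)$. As $x\to ga^+$ along a ray, $\gamma(x)=ga^kf$ with $k\to\infty$ and $f$ in a finite set. So $F(x)\to\phi(ga^+)$.

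Fix an invariant triangulation of $X$, and let $u$ be the piecewise linear function that equals $\|F\|$ at the vertices. Then $u\asymp_+\|F\|$, so $u$ is proper. For large generic $R$, the level set $\{u=R\}$ contains a Jordan curve $J_R$ surrounding $o$. It meets each triangle in at most one segment, and by \eqref{count} it meets $\lesssim e^R$ triangles.

Let $\xi_1,\dots,\xi_m\in E$ be cyclically ordered. Since $J_R$ winds once around $o$, there are points $x_i\in J_R\cap[o,\xi_i]$ that occur in the same cyclic order on $J_R$. Following $J_R$ and using \eqref{visual} in each triangle gives
\[
\sum_iD(F(x_i),F(x_{i+1}))\lesssim e^{-R}(e^R+m).
\]
Let $R\to\infty$.
\end{proof}

The map $\phi$ is not constant on $I\cap E$ for any open arc $I$. Otherwise it would be constant on $E$, since the translates of $I$ cover $S^1$, and this contradicts Lemma \ref{lemcount}.

Every nonparabolic point $\xi\in S^1$ is conical. So there are $g_n\in G$ and distinct points $\xi_0,\xi_\infty\in S^1$ such that
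\begin{equation}\label{conical}
g_n^{-1}\xi\to\xi_0,\qquad g_n\to\xi\text{ locally uniformly on }S^1\setminus\{\xi_\infty\}.
\end{equation}

\begin{lemma}\label{lemcurve}
There is a continuous equivariant surjection $S^1\to\w\Lambda$ that has finite length and is constant on no arc.
\end{lemma}

\begin{proof}
By bounded variation, $\phi$ has one-sided limits $\phi(\xi^\pm)$ at every $\xi\in S^1$. We show that they agree.

Suppose that $\xi$ is parabolic, with $G_\xi=\langle h\rangle$, and take $\zeta\in E\setminus\{\xi\}$. As $n\to\pm\infty$, the points $h^n\zeta$ tend to $\xi$ from opposite sides. In both cases $\w h^n\phi(\zeta)$ tends to the fixed point of $\w h$.

Otherwise, use \eqref{conical}. Choose $\zeta_1,\zeta_2\in E$ in one component of $S^1\setminus\{\xi_0,\xi_\infty\}$ and $\zeta_3,\zeta_4\in E$ in the other, with $\phi\zeta_1\neq\phi\zeta_2$ and $\phi\zeta_3\neq\phi\zeta_4$. Then $g_n\zeta_1$ and $g_n\zeta_2$ tend to $\xi$ from one side, and $g_n\zeta_3$ and $g_n\zeta_4$ from the other. Write $D_{ij}=D(\phi\zeta_i,\phi\zeta_j)$ and $D^n_{ij}=D(\phi g_n\zeta_i,\phi g_n\zeta_j)$. By \eqref{meanvalue},
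\[
D^n_{12}D^n_{34}D_{13}D_{24}=D_{12}D_{34}D^n_{13}D^n_{24}.
\]
In the limit this reads $0=D_{12}D_{34}D(\phi(\xi^-),\phi(\xi^+))^2$, so the two limits agree.

The common limit defines a continuous equivariant map of finite length. It is constant on no arc, for the same reason as before. Its image is a closed invariant subset of $\w\Lambda$ with more than one point, and hence is all of $\w\Lambda$ \cite[\S7.4]{DSU}.
\end{proof}

From now on $\phi$ denotes this map. We next rescale it at a point of differentiability, an idea used in the convex-cocompact case in \cite{BK2}.

\begin{lemma}\label{lemptolemy}
For cyclically ordered $\zeta_1,\dots,\zeta_4\in S^1$, the numbers $D_{ij}=D(\phi\zeta_i,\phi\zeta_j)$ satisfy
\begin{equation}\label{ptolemy}
D_{13}D_{24}=D_{12}D_{34}+D_{14}D_{23}.
\end{equation}
\end{lemma}

\begin{proof}
At almost every point of a rectifiable curve, with respect to arclength, the ratio of chord to arc tends to $1$ for subarcs that contain the point and shrink to it \cite[Theorem 2.7.4]{BBI}. Choose a nonparabolic $\xi\in S^1$ with this property, and let $g_n,\xi_0,\xi_\infty$ be as in \eqref{conical}.

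After passing to a subsequence, the $1$-Lipschitz functions $D(\cdot,\w g_n^{-1}o)$ converge on the compact set $\w\Lambda$ to a function $f$. Since $f(x)+f(y)\geq D(x,y)$, it has at most one zero. Away from this zero, \eqref{meanvalue} gives
\[
e^{\|\w g_n\|}D(\w g_nx,\w g_ny)\to\rho(x,y):=\frac{D(x,y)}{f(x)f(y)},
\]
so $\rho$ is a metric there.

The set $U=\{\zeta\neq\xi_\infty:f(\phi\zeta)\neq0\}$ is dense in $S^1$. Order $S^1\setminus\{\xi_\infty\}$ linearly. Given $\zeta_1<\dots<\zeta_4$ in $U$, choose $\zeta_0,\zeta_5\in U$ with $\zeta_0<\min(\zeta_1,\xi_0)$ and $\zeta_5>\max(\zeta_4,\xi_0)$. The arcs $g_n[\zeta_0,\zeta_5]$ eventually contain $\xi$, and they shrink to it. By the choice of $\xi$,
\[
\sum_{i=0}^4\rho(\phi\zeta_i,\phi\zeta_{i+1})\leq\rho(\phi\zeta_0,\phi\zeta_5).
\]
So $\rho$ is additive along $\phi\zeta_1,\dots,\phi\zeta_4$. This gives \eqref{ptolemy} for $\rho$, and hence for $D$. The general case follows by continuity.
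\end{proof}

Fix $\zeta_4\in S^1$ and let $\pi=\phi(\zeta_4)$. Then \eqref{ptolemy} says that $D_\pi$ is additive along $\phi$. So there is an isometric embedding $\iota:(\w\Lambda\setminus\{\pi\},D_\pi)\to\R$ such that $\iota\circ\phi$ is monotone. On a component of $S^1\setminus\phi^{-1}(\pi)$, the function $\iota\circ\phi$ is continuous and is unbounded at both ends. So $\iota$ is onto.

The boundary of $\HH^2_\R$ minus a point $\infty$, with its Hamenst\"adt metric, is also isometric to $\R$. We thus get a bijection $\psi:\partial\HH^2_\R\to\w\Lambda$ with $\psi(\infty)=\pi$. It satisfies \eqref{mobius} with $w(\infty)=1$ and $w(\xi)=D(\psi\xi,\pi)^2/D(\xi,\infty)^2$. By Theorem \ref{thmbourdon}, the union $Y$ of the geodesics with endpoints in $\w\Lambda$ is isometric to $\HH^2_\R$.

The original group $G$ preserves $Y$ and acts properly on it, with full limit set. Since $G$ is finitely generated, it acts as a lattice. The kernel is a finite normal subgroup of the lattice $G$, so it is trivial. This proves Theorem \ref{thmrigid}(ii).\qed

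\begin{proof}[Proof of Corollary \ref{corxie}]
For a nonelementary strongly discrete group, the radial limit set has Hausdorff dimension equal to the Poincar\'e exponent \cite[Theorem 1.2.1]{DSU}. So $\dim_H\Lambda(\w G)\geq\delta(\Phi)\geq\Delta$. If $\dim_H\Lambda(\w G)=\Delta$, then Theorem \ref{thmrigid} gives an invariant copy of $X$. Conversely, the boundary of such a copy contains $\Lambda(\w G)$ and has dimension $\Delta$.
\end{proof}

\appendix
\section{Extension of M\"obius maps}

The following theorem is due to Bourdon \cite[Th\'eor\`eme 0.1]{Bourdon}. We include a proof because our target space need not be proper.

\begin{theorem}\label{thmbourdon}
Let $X$ be a ROSSONCT and $\w X$ a CAT($-1$) space. Suppose that $\phi:\partial X\to\partial\w X$ satisfies \eqref{mobius} everywhere, for some function $w>0$. Then for each $x\in X$ there is a unique point $f(x)\in\w X$ such that $\phi$ is isometric from $D_x$ to $D_{f(x)}$. The map $f$ is an isometric embedding, and $f(X)$ is the union of the geodesics with endpoints in $\phi(\partial X)$.
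\end{theorem}

\begin{proof}
By \eqref{basechange}, for $x\in X$ and $y\in\w X$ we have
\[
D_y(\phi\xi,\phi\eta)^2=\lambda(\xi)\lambda(\eta)D_x(\xi,\eta)^2,\quad\text{where }\lambda(\xi)=w(\xi)e^{\BB_{\phi\xi}(o,y)-\BB_\xi(o,x)}.
\]
Fix $x$, and let $\xi'$ denote the point opposite to $\xi$ as seen from $x$. Pick one point $\xi_1$, and choose $y\in[\phi\xi_1,\phi\xi_1']$ with $\lambda(\xi_1)=1$. Then also $\lambda(\xi_1')=1$. So the set $A=\{\xi:\lambda(\xi)=\lambda(\xi')=1\}$ is nonempty. For every $\xi\in A$ we have $D_y(\phi\xi,\phi\xi')=1$, and so $y\in[\phi\xi,\phi\xi']$.

If $c$ is a geodesic with $c(0)=y$, then the CAT($-1$) inequality gives
\[
\cosh d(z,c(s))+\cosh d(z,c(-s))\geq2\cosh(s)\cosh d(z,y).
\]
Letting $s\to\infty$ and $z\to\zeta\in\partial\w X$ yields $D_y(c(\infty),\zeta)^2+D_y(c(-\infty),\zeta)^2\geq1$. In $\HH^2_\R$ this is an equality.

Now let $\xi\in A$, and let $\eta$ be an ideal point of a totally geodesic copy of $\HH^2_\R$ containing $[\xi,\xi']$. Then
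\[
1\leq D_y(\phi\xi,\phi\eta)^2+D_y(\phi\xi',\phi\eta)^2=\lambda(\eta),
\]
and likewise $1\leq\lambda(\eta')$. But $\lambda(\eta)\lambda(\eta')=D_y(\phi\eta,\phi\eta')^2\leq1$. So $\eta\in A$.

Identify $\partial X$ with the unit sphere in $T_xX$. A unit vector $u$ and a unit vector $e$ orthogonal to the $\F$-line of $u$ always span the tangent plane of such a copy of $\HH^2_\R$. Every unit vector $v$ lies in the real span of a unit vector $u_1$ in the $\F$-line of $u$ and such an $e$. So if $u\in A$, then $e$, $u_1$, and $v$ belong to $A$ in turn. Thus $\lambda\equiv1$, and we put $f(x)=y$.

Conversely, if $\phi$ is isometric from $D_x$ to $D_y$, then $\lambda\equiv1$. This forces $y\in[\phi\xi_1,\phi\xi_1']$ and determines $\BB_{\phi\xi_1}(o,y)$, which proves uniqueness. Finally, $f$ maps each geodesic $[\xi,\eta]$ into $[\phi\xi,\phi\eta]$, and $\BB_{\phi\xi}(f(x_1),f(x_2))=\BB_\xi(x_1,x_2)$. So it maps the first geodesic isometrically onto the second.
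\end{proof}

\end{document}
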